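\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate]{label=\rm(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\ccx}{\widehat{\mathbb{C}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\Eval}{Eval}

\begin{document}

\title{Thermodynamic Formalism in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the basic quantities of the thermodynamic formalism of rational maps can be computed to $n$ binary digits in time polynomial in $n$, with no assumption on the critical orbits. This holds for the pressure, and for the entropy, Lyapunov exponent, and real-analytic averages of the equilibrium state, for every rational map $f$ and every hyperbolic potential $\phi-t\log|Df|$ with $\phi$ real-analytic. In particular, it holds for the measure of maximal entropy of every rational map. We deduce the same bound for the Hausdorff dimension of the Julia set of every topological Collet--Eckmann map, and prove it for the physical measure of Lebesgue almost every logistic map. The main tool is an algorithm that evaluates the $k$-th iterate of the Ruelle operator, a sum of exponentially many terms, in time polynomial in $k$.
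\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Numerical work on a chaotic system usually aims at statistical quantities: averages of observables, entropies, Lyapunov exponents, and dimensions. Thermodynamic formalism expresses all of these through the pressure function and its equilibrium states. Milnor \cite{Mi02} posed two questions about entropy which apply equally to the other quantities. Can it be computed to a prescribed accuracy at all? If so, can this be done in a reasonable time?

Much is known about the first question. Binder, Braverman, Rojas, and Yampolsky \cite{BBRY11} proved that the measure of maximal entropy of a rational map is computable, although its support need not be \cite{BY06}. Binder, He, Li, and Zhang \cite{BHLZ25} treated equilibrium states of uniformly expanding systems. Binder, He, Li, and Shi \cite{BHLS25} developed two general criteria for nonuniformly expanding systems and applied them to expanding Thurston maps, in particular to Misiurewicz--Thurston rational maps with H\"older potentials. Their criteria rest on effective compactness and give no bound on the running time, a problem they leave for future work.

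For the second question, the standard benchmark is to reach the accuracy $2^{-n}$ in time polynomial in $n$. Methods that enumerate preimages or the cells of a uniform mesh, as in \cite[Theorem~B]{BBRY11} and \cite{Mc98}, take time exponential in $n$. Far faster methods exist for analytic systems with a uniformly expanding Markov structure \cite{Hen96,JP02,Wo19,BaS20}, or with such a structure after inducing near neutral fixed points \cite{VW25,KWW26}. They exploit the analyticity of the eigenfunctions of the transfer operator. Critical points destroy this analyticity along their forward orbits, which may be dense. For maps with recurrent critical points there are polynomial-time algorithms for drawing some Julia sets \cite{DY18}, but we know of no general polynomial-time result for the quantities above.

In this article we show that critical points are no obstacle to polynomial-time computation, however they recur.

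\subsection{Main results}

Let $f$ be a rational map of degree $d\geq2$ with Julia set $J$. We consider potentials
\begin{equation}\label{eq:potential}
\Phi=\phi-t\log|Df|,
\end{equation}
where $\phi\colon\ccx\to\R$, $t\in\R$, and $|Df|$ is the spherical derivative. Put
\[
P(\Phi)=\sup_\mu\Bigl(h_\mu+\int\Phi\dd\mu\Bigr),\qquad Q(\Phi)=\sup_\mu\int\Phi\dd\mu,
\]
where $\mu$ ranges over the invariant probability measures on $J$ and $h_\mu$ is the entropy. The number $P(\Phi)$ is the \emph{pressure}, and a measure attaining it is an \emph{equilibrium state}. The potential is \emph{hyperbolic} if $Q(\Phi)<P(\Phi)$. We write $\chi_\mu=\int\log|Df|\dd\mu$ for the Lyapunov exponent.

A real number is \emph{polynomial-time computable relative to} some data if an algorithm with access to approximations of the data outputs a $2^{-n}$-approximation of the number in time polynomial in $n$; see Subsection~\ref{sub:model}. If the data are themselves polynomial-time computable, then so is the number.

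\begin{theorem}\label{thm:main}
Let $f$ be a rational map of degree at least $2$, let $\phi\colon\ccx\to\R$ be real-analytic, and let $t\in\R$. Assume that $\Phi=\phi-t\log|Df|$ is hyperbolic. Then the following statements are true:
\begin{enumerate}
\item $P(\Phi)$ is polynomial-time computable relative to $f$, $\phi$, and $t$.
\item If $\mu$ is an equilibrium state of $\Phi$, then $h_\mu$ and $\chi_\mu$ are polynomial-time computable relative to $f$, $\phi$, and $t$. So is $\int\psi\dd\mu$, relative to these data and $\psi$, for every real-analytic $\psi\colon\ccx\to\R$.
\end{enumerate}
\end{theorem}

The proof shows that there is at most one equilibrium state. One exists whenever $t\leq0$, by upper semicontinuity; for $t>0$ see \cite{PR07,PR11}.

The zero potential is always hyperbolic. Thus Theorem~\ref{thm:main} applies to the measure of maximal entropy of \emph{every} rational map, including maps with Cremer points or non-computable Julia sets. For every rational map it also applies to $-t\log|Df|$ when $t$ is nonnegative and less than the hyperbolic dimension of $J$, since the pressure is then positive \cite{PRS04}.

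A rational map is \emph{topological Collet--Eckmann} if $\inf_\mu\chi_\mu>0$. This is one of several equivalent definitions, and the class contains all hyperbolic and all Collet--Eckmann maps \cite{PRS03}. For these maps every H\"older potential is hyperbolic \cite{IR12}, so Theorem~\ref{thm:main} applies to all real-analytic potentials. This covers the Misiurewicz--Thurston maps of \cite{BHLS25}. We also obtain the following result.

\begin{theorem}\label{thm:dimension}
For every topological Collet--Eckmann rational map $f$, the Hausdorff dimension of its Julia set is polynomial-time computable relative to $f$.
\end{theorem}

Next, consider the logistic maps $f_a(x)=ax(1-x)$ on $[0,1]$, where $a\in(1,4]$. The map $f_a$ is \emph{regular} if it has a cycle with multiplier of modulus less than $1$, and \emph{Collet--Eckmann} if $|(f_a^k)'(a/4)|$ grows exponentially. Avila and Moreira \cite{AM05} proved that Lebesgue almost every $f_a$ is of one of these two types. (In particular, Theorem~\ref{thm:dimension} applies to $z^2+c$ for almost every real $c$.) In both cases Lebesgue almost every orbit equidistributes with respect to a single measure $\mu_a$, the \emph{physical measure}.

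\begin{theorem}\label{thm:logistic}
Assume that $f_a$ is regular or Collet--Eckmann, as is the case for almost every $a$. Then the following are polynomial-time computable relative to $a$ (and $\psi$):
\begin{enumerate}
\item the integral $\int\psi\dd\mu_a$, for every real-analytic $\psi\colon[0,1]\to\R$;
\item the Lyapunov exponent $\int\log|f_a'|\dd\mu_a$, if it is finite;
\item the distribution function $x\mapsto\mu_a([0,x])$, if $f_a$ is Collet--Eckmann.
\end{enumerate}
Moreover, in each case there is one algorithm, with a polynomial time bound independent of $a$, whose output is correct for all such $a$ and all $n\geq n_0(a)$.
\end{theorem}

In the Collet--Eckmann case the Lyapunov exponent equals the entropy of $\mu_a$ \cite{Le81}, and in the regular case the entropy is zero. So Milnor's second question, read as a question about polynomial time, has a positive answer for the measure-theoretic entropy of almost every logistic map.

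These results rest on an algorithm that needs no expansion of any kind. Put
\begin{equation}\label{eq:Sigma}
\Sigma_k=\bigcup_{j=0}^kf^j\bigl(\crit f\cup\{0,\infty\}\bigr).
\end{equation}

\begin{theorem}\label{thm:fast}
Let $f$ be a rational map of degree at least $2$, let $\phi,\psi\colon\ccx\to\R$ be real-analytic, and let $t\in\R$. There is an algorithm which, given $k,m,n$ and oracles for $f,\phi,\psi,t$ and for a point $z$ at chordal distance at least $2^{-m}$ from $\Sigma_k$, outputs a $2^{-n}$-approximation of
\[
\sum_{x\in f^{-k}(z)}\psi(x)\,|Df^k(x)|^{-t}\exp\biggl(\sum_{j=0}^{k-1}\phi\bigl(f^j(x)\bigr)\biggr)
\]
in time polynomial in $k+m+n$. The same algorithm works when $(\phi,t)$ ranges over a bounded subset of a finite-dimensional space of such pairs.
\end{theorem}

We comment on the hypotheses and on the form of the statements.

First, analyticity of the observable cannot be weakened to smoothness unless $\mathrm{FP}_1=\#\mathrm{P}_1$. Indeed, if these classes differ, then by a theorem of Friedman some polynomial-time computable $C^\infty$ function on $[0,1]$ has an integral that is not polynomial-time computable \cite[Chapter~5]{Ko91}. A change of variable that is flat at the endpoints turns this into an integral against arc length on the unit circle, the measure of maximal entropy of $z^2$.

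Second, some parameters must be excluded in Theorem~\ref{thm:logistic}: Rojas and Yampolsky \cite{RY20} found logistic maps whose physical measure is not computable relative to $a$.

Third, our statements concern numbers attached to a measure. An atomic $2^{-n}$-approximation in the Wasserstein metric, which is the output in \cite{BBRY11,BHLS25}, needs exponentially many atoms even for $z^2$.

Finally, as in \cite[Theorem~B]{BBRY11}, the algorithms for rational maps contain finitely many rational constants that depend on the data. We do not claim that these constants can be found effectively. The degrees of our polynomial bounds do not depend on the data, but they are large, and we have not tried to optimize them.

\subsection{Strategy and organization}

The proof has two independent steps.

The first step is Theorem~\ref{thm:fast}. As a function of $z$, the sum has $d^k$ terms but only $O(k)$ singular points. By Koebe's theorem, it extends holomorphically to a distance proportional to the distance from these points, and the constant of proportionality does not depend on $k$. Hence polynomially many polynomials on Whitney squares describe it to exponential accuracy. We compute the polynomials for step $k$ from those for step $k-1$. Each step loses only polynomially many digits, and never requires a value too close to a singular point. Piecewise polynomial approximation on graded meshes is a classical device, and the description of invariant densities by singularities along the critical orbit goes back at least to Ruelle \cite{Ru09}. The point here is that the cost stays polynomial however the singular points cluster.

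The second step shows that, for a hyperbolic potential and a suitable point $z$, the ratio of two consecutive sums approximates $e^{P(\Phi)}$ with exponentially small error. Quantitative convergence of the transfer operator is known for H\"older potentials with a pressure gap \cite{DPU96,Ha99} and for negative $t$ \cite{MS00}, and inducing schemes are available for large classes of maps when $t$ is positive \cite{PR07,PR11}. We need a pointwise estimate that is uniform in the potential and explicit in the distance from $z$ to the critical orbits, so we give a direct proof. It combines the counting of bad pullbacks from \cite{PR07}, the closing argument of \cite{PRS04}, and operator renewal theory \cite{Sa02}. In place of nice sets we use Lipschitz cutoffs, in the spirit of \cite{BS12}. As in the first approach of \cite{BHLS25}, the equilibrium state is then recovered as a tangent functional to the pressure.

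Section~\ref{sec:notation} fixes notation and Section~\ref{sec:prelim} collects known results. The two steps are carried out in Sections~\ref{sec:fast} and~\ref{sec:convergence}. Theorems~\ref{thm:main}, \ref{thm:dimension}, and~\ref{thm:logistic} are proved in Section~\ref{sec:applications}.

\section{Notation}\label{sec:notation}

We write $\sigma$ for the chordal metric on $\ccx$, so that $\sigma(z,w)=2|z-w|(1+|z|^2)^{-1/2}(1+|w|^2)^{-1/2}$. Open chordal balls are denoted by $B(z,\rho)$ and open Euclidean disks by $\mathbb{D}(z,\rho)$. The set of invariant probability measures on $J$ is $\cM(J,f)$, and $\one$ is the constant function $1$.

The set of critical values of $f^n$ is $V_n=\bigcup_{j=1}^nf^j(\crit f)$. A \emph{branch of $f^{-n}$} on a disk is a holomorphic map $g$ into $\ccx$ with $f^n\circ g=\mathrm{id}$.

A \emph{potential} is a function of the form \eqref{eq:potential} with $\phi$ Lipschitz. We put $S_n\Phi=\sum_{j=0}^{n-1}\Phi\circ f^j$ and $w_n=\exp(S_n\Phi)$. The iterates of the \emph{Ruelle operator} $\cL=\cL_\Phi$ are
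\[
\cL^nu(z)=\sum_{x\in f^{-n}(z)}w_n(x)u(x)\qquad(z\notin V_n).
\]

The letters $C\geq1$ and $\theta\in(0,1)$ denote constants that may change from line to line. They may depend on the map, on the potentials, and on auxiliary parameters already fixed. They never depend on the number of iterates, the precision, or the point under consideration.

\section{Preliminaries}\label{sec:prelim}

\subsection{Computable analysis}\label{sub:model}

We use oracle Turing machines and count bit operations, as in \cite{Ko91}. An \emph{oracle} for a number returns, on request $p$, a dyadic $2^{-p}$-approximation of it. An oracle for a function does the same for its value at a requested dyadic point, and an oracle for a rational map is an oracle for its coefficients. A query costs $p$ plus the length of the point. A function on $[0,1]$ is polynomial-time computable if its values are, given an oracle for the argument, with one algorithm and one time bound.

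Arithmetic operations, $\exp$, and $\log$ can be evaluated to accuracy $2^{-p}$ in time polynomial in $p+m$, provided that inputs and outputs are at most $2^m$ in modulus and that divisors and arguments of $\log$ are at least $2^{-m}$. The same is true, in the chordal metric, for the zeros in $\ccx$ of a binary form of fixed degree whose coefficient vector has norm between $2^{-m}$ and $2^m$; see \cite{Pa02}. Since $f$ is Lipschitz for $\sigma$, the points of $\Sigma_k$ can therefore be computed to chordal accuracy $2^{-p}$ in time polynomial in $k+p$.

A \emph{cube} is a closed interval in $\R$ or a closed square in $\R^2$ with sides parallel to the axes.

\begin{lemma}\label{lem:interpolation}
For each $D\geq2$ one can compute in polynomial time $D+1$ dyadic nodes in $[-1,1]$ with the following property. Rescale the nodes to a product grid in a cube $I$, and interpolate on this grid by polynomials of degree at most $D$ in each variable.
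\begin{enumerate}
\item If the data are bounded by $1$, then the interpolant is bounded by $4D^2$ on $I$.
\item Suppose that $u$ extends holomorphically, with modulus at most $B$, to the complex polydisk with the same center as $I$ and with radius four times the side of $I$. Then $u$ differs from its interpolant by at most $5D^2B2^{-D}$ on $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Chebyshev nodes have Lebesgue constant at most $1+\frac2\pi\log(D+1)\leq D$. Round them toward $0$ by at most $1/(2D^3)$. By Markov's inequality $\|q'\|_\infty\leq D^2\|q\|_\infty$ for polynomials of degree $D$, the new nodes have Lebesgue constant at most $2D$. This gives (i). By Cauchy's estimates, the Taylor polynomial of degree $D$ in each variable is within $B2^{-D}$ of $u$ on $I$. So (ii) follows from (i).
\end{proof}

\subsection{Thermodynamic formalism}\label{sub:facts}

We use the following facts about a rational map $f$ of degree at least~$2$.
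\begin{enumerate}[label=\rm(F\arabic*)]
\item\label{F:exact} For each $\rho>0$ there is $m$ such that $f^k(B(y,\rho)\cap J)=J$ for all $y\in J$ and $k\geq m$. All but finitely many cycles are repelling, and no critical point in $J$ is periodic.
\item\label{F:exponent} For each $\mu\in\cM(J,f)$ we have $\chi_\mu\geq0$ \cite{Pr93} and $h_\mu\leq2\chi_\mu$ (Ruelle's inequality). In particular, $\int\Phi\dd\mu$ is bounded on $\cM(J,f)$ for each potential $\Phi$.
\item\label{F:usc} The function $\mu\mapsto h_\mu$ is upper semicontinuous \cite{Ly83}.
\item\label{F:Katok} Let $\mu\in\cM(J,f)$ be ergodic with $\chi_\mu>0$, let $\phi$ be continuous, and let $\eps>0$. There is $\mu'\in\cM(J,f)$, supported on a compact forward invariant set on which $f$ is uniformly expanding, with $h_{\mu'}>h_\mu-\eps$, $|\chi_{\mu'}-\chi_\mu|<\eps$, and $|\int\phi\dd\mu'-\int\phi\dd\mu|<\eps$ \cite[Theorem~11.6.1]{PU10}.
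\end{enumerate}

We also need a standard form of Koebe's theorem.

\begin{lemma}\label{lem:Koebe}
There are $r_0\in(0,1]$ and $K\geq1$ such that the following statements hold for each $\rho\in(0,r_0]$, each $y\in J$, and each branch $g$ of $f^{-k}$ on $B(y,\rho)$:
\begin{enumerate}
\item On $B(y,\rho/2)$ we have $|Dg|\leq K/\rho$, and $\log|Dg|$ is $(K/\rho)$-Lipschitz.
\item For fixed $\rho$, the supremum of $|Dg|$ on $B(y,\rho/2)$ tends to $0$ as $k\to\infty$, uniformly in $y$ and $g$.
\item For fixed $\rho$ and a fixed potential $\Phi$, the function $S_k\Phi\circ g$ is $Ck$-Lipschitz on $B(y,\rho/2)$ and has oscillation $o(k)$ there, uniformly in $y$ and $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix two cycles of period at least $2$. Take $r_0$ so small that each ball of radius $r_0$ misses one of them and does not contain $J$. Then $g$ is univalent and omits one of the two cycles, and (i) follows from Koebe's theorems. If $|Dg|\geq\eta$ somewhere on $B(y,\rho/2)$, then the image of $g$ contains a ball about $g(y)\in J$ whose radius depends only on $\eta$ and $\rho$. By \ref{F:exact} this bounds $k$, which proves (ii). Finally, $S_k\Phi\circ g=\sum_{j<k}\phi\circ f^j\circ g+t\log|Dg|$, so (iii) follows from (i) and (ii).
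\end{proof}

For $x\in J$, let $R_k(x)$ be the largest $\rho\leq r_0$ such that some branch of $f^{-k}$ on $B(f^k(x),\rho)$ sends $f^k(x)$ to $x$. We put $R_k(x)=0$ if $x$ is a critical point of $f^k$. If $R_k(x)\geq\rho$, then $\rho/K\leq|Df^k(x)|\leq C^k$. Hence for each potential $\Phi$,
\begin{equation}\label{eq:crude}
|S_k\Phi(x)|\leq C\bigl(k+\log(1/\rho)\bigr)\qquad\text{if }R_k(x)\geq\rho>0.
\end{equation}

\section{Step I: Fast iteration via piecewise interpolation}\label{sec:fast}

We first describe the algorithm in a form that covers both rational maps and interval maps. We then deduce Theorem~\ref{thm:fast}.

\subsection{The algorithm}

Let $\K$ be $\R$ or $\C=\R^2$, regarded as a subset of $\ccx$. For each $k\geq0$, let $\Sigma_k\subseteq\K\cup\{\infty\}$ be a finite set containing $0$ and $\infty$, and let $u_k\colon\K\smallsetminus\Sigma_k\to\R$ be a function. Denote by $\Delta_k(x)$ the Euclidean distance from $x$ to $\Sigma_k\smallsetminus\{\infty\}$, and put
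\[
\Omega_k(m)=\{x\in\K:\sigma(x,\Sigma_k)\geq2^{-m}\}.
\]
For $x\in\Omega_k(m)$ we have $2^{-m-1}\leq\Delta_k(x)\leq|x|\leq2^{m+1}$, and
\begin{equation}\label{eq:stable}
|x'-x|\leq\Delta_k(x)/8\quad\Longrightarrow\quad x'\in\Omega_k(m+1).
\end{equation}
Indeed, in this case $|x'|\leq\frac98|x|$, and $|x'-s|\geq\frac78|x-s|$ for each finite $s\in\Sigma_k$.

\begin{prop}\label{prop:engine}
Assume that there is an integer $b\geq2$ such that the following statements hold for all $k,m\geq0$ and $x\in\Omega_k(m)$:
\begin{enumerate}
\item $\card\Sigma_k\leq b(k+1)$.
\item The function $u_k$ extends holomorphically in the real coordinates of $\K$ to the polydisk with center $x$ and radius $\Delta_k(x)/b$, and the extension has modulus at most $2^{b(k+m+1)^2}$.
\item If $k\geq1$, then $u_k(x)=c_0+\sum_{i=1}^lc_iu_{k-1}(y_i)$, where $l\leq b$, $|c_i|\leq2^{b(m+1)}$, and $y_i\in\Omega_{k-1}(m+b)$.
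\item If $x$ is dyadic, then $2^{-p}$-approximations of $\Delta_k(x)$, and of $u_0(x)$ if $k=0$ or of the $c_i$ and $y_i$ if $k\geq1$, can be computed in time polynomial in $k$, $m$, $p$, and the length of $x$.
\end{enumerate}
Then, given $N,m,n$ and an oracle for $z\in\Omega_N(m)$, one can compute a $2^{-n}$-approximation of $u_N(z)$ in time polynomial in $N+m+n$.
\end{prop}

\begin{proof}
In this proof constants depend only on $b$. For $0\leq k\leq N$ put $m_k=m+1+(N-k)(b+2)$. By (ii) and Cauchy's estimates, we can choose $B=2^{C(N+m+1)^2}\geq2^{m_0+4}$ so that $B$ exceeds the bounds in (ii) and (iii) on each $\Omega_k(m_k+1)$, and
\begin{equation}\label{eq:ukLip}
|u_k(x)-u_k(x')|\leq B|x-x'|\qquad\text{if }x\in\Omega_k(m_k)\text{ and }|x-x'|\leq1/B.
\end{equation}
Let $D\geq\log_2B$ be an integer, to be chosen below.

We define a recursive procedure $\Eval(k,x)$ for dyadic $x\in\Omega_k(m_k)$. It keeps a table of polynomials, initially empty. It first chooses a power $h$ of $2$ with
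\[
\Delta_k(x)/(64b)\leq h\leq\Delta_k(x)/(16b),
\]
and a dyadic cube $I$ of side $h$ containing $x$. If the table has an entry for $(k,I)$, the procedure returns the value of that polynomial at $x$, rounded to accuracy $2^{-D}$. Otherwise it first creates the entry, as follows.

By \eqref{eq:stable}, $I\subseteq\Omega_k(m_k+1)$. Let $x'$ be a point of the grid of Lemma~\ref{lem:interpolation} in $I$. If $k=0$, compute $u_0(x')$ to accuracy $2^{-D}$. If $k\geq1$, compute dyadic $2^{-D}$-approximations $\widetilde c_i,\widetilde y_i$ of the data in (iii) at $x'$, and form
\[
\widetilde c_0+\sum_{i=1}^l\widetilde c_i\Eval(k-1,\widetilde y_i).
\]
These calls are legitimate, because $y_i\in\Omega_{k-1}(m_{k-1}-1)$ and so $\widetilde y_i\in\Omega_{k-1}(m_{k-1})$ by \eqref{eq:stable}. Store the polynomial that interpolates the values obtained at the grid points.

\smallskip
\emph{Accuracy.} Let $e_k$ be the largest error of a value returned at level $k$, and put $e_{-1}=0$. By \eqref{eq:ukLip}, the error at a grid point at level $k$ is at most $4bB^2(e_{k-1}+2^{-D})$. At the center of $I$ we have $\Delta_k\geq14bh$, so Lemma~\ref{lem:interpolation}~(ii) applies to $u_k$. The two parts of that lemma give
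\[
e_k\leq\Gamma\bigl(e_{k-1}+2^{-D}\bigr),\qquad\text{where }\Gamma=32bB^2D^2.
\]
Thus $e_N\leq(2\Gamma)^{N+1}2^{-D}$. Since $\log\Gamma=O((N+m+1)^2+\log D)$, the choice $D=C(N+m+n+1)^3$ gives $e_N\leq2^{-n-1}$. The required output is $\Eval(N,x)$, where $x$ is a dyadic point with $|x-z|\leq2^{-n-1}/B$.

\smallskip
\emph{Running time.} A cube of side $h$ used at level $k$ lies within distance $66bh$ of a point of $\Sigma_k$. By (i), there are $O(N+1)$ such cubes for each $h$, and there are $O(m_0)$ possible values of $h$. Hence at most $O((N+1)^2m_0)$ entries are ever created. Each needs at most $(D+1)^2$ applications of (iv), at most $b(D+1)^2$ calls of $\Eval$, and one interpolation in exact rational arithmetic. All numbers involved have polynomially many bits, since returned values are rounded. So the total time is polynomial.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fast}}

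\begin{proof}[\bf Proof of Theorem~\ref{thm:fast}]
We apply Proposition~\ref{prop:engine} with $\K=\C$, the sets \eqref{eq:Sigma}, and $u_k=\cL^k\psi$. Condition (i) is clear. Note that
\begin{equation}\label{eq:logDf}
\log|Df|-\sum_{c\in\crit f}(\deg_f(c)-1)\log\sigma(\cdot,c)\quad\text{is real-analytic on }\ccx,
\end{equation}
where $\deg_f(c)$ is the local degree. In particular, $|\Phi|\leq C(m+1)$ on $\Omega_0(m)$.

Let $k\geq1$ and $x\in\Omega_k(m)$. Then $x$ has $d$ distinct preimages $y_i$, and $u_k(x)=\sum_ie^{\Phi(y_i)}u_{k-1}(y_i)$. Since $f$ is Lipschitz and $f(\Sigma_{k-1})\subseteq\Sigma_k$, we have $y_i\in\Omega_{k-1}(m+C)\subseteq\Omega_0(m+C)$. This proves (iii), and (iv) follows from Subsection~\ref{sub:model}. Iterating the same bound gives
\begin{equation}\label{eq:weightbound}
|S_k\Phi(y)|\leq C(k+m+1)^2\qquad\text{for each }y\in f^{-k}(x).
\end{equation}
It remains to verify (ii).

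\smallskip
\emph{Claim.} There is $\eta\in(0,1)$ such that for each $y\notin\Sigma_0$ there are holomorphic functions $\Phi_y$ and $\psi_y$ on $\mathbb{D}(y,\eta\Delta_0(y))\times\mathbb{D}(\overline y,\eta\Delta_0(y))$ with
\[
\Phi_y(\zeta,\overline\zeta)=\Phi(\zeta),\qquad\psi_y(\zeta,\overline\zeta)=\psi(\zeta),\qquad|\Phi_y-\Phi(y)|\leq C,\qquad|\psi_y|\leq C.
\]

\emph{Proof of the claim.} By compactness, using the coordinates $z$ and $1/z$, a real-analytic function on $\ccx$ has such an extension with radius $\eta\max\{1,|y|\}$ and with a uniform bound. Since $\Delta_0(y)\leq|y|$, this deals with $\phi$, $\psi$, and the function in \eqref{eq:logDf}. Up to a constant, $2\log\sigma(\cdot,c)$ extends as
\[
\log(\zeta-c)+\log(\xi-\overline c)-\log(1+\zeta\xi),
\]
where the first two terms are absent if $c=\infty$. On our bidisk, each of $\zeta-c$, $\xi-\overline c$, and $1+\zeta\xi$ differs from its value at the center by a factor $1+O(\eta)$. The claim follows.

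\smallskip
The disk $\mathbb{D}(x,\Delta_k(x))$ misses $\Sigma_k$, so all $d^k$ branches $g$ of $f^{-k}$ are defined on it. For $0\leq j\leq k$, the map $g_j=f^j\circ g$ is univalent. It omits $\Sigma_0$, and in particular $\infty$, because $f^{k-j}(\Sigma_0)\subseteq\Sigma_k$. By Koebe's one-quarter theorem, $|g_j'(x)|\Delta_k(x)\leq4\Delta_0(g_j(x))$. By Koebe's growth theorem,
\[
|g_j(\zeta)-g_j(x)|<\eta\Delta_0(g_j(x))\qquad\text{if }|\zeta-x|<\eta\Delta_k(x)/16.
\]
Write $g^*(\xi)=\overline{g(\overline\xi)}$. Then the function
\[
\sum_g\psi_{g(x)}\bigl(g(\zeta),g^*(\xi)\bigr)\exp\biggl(\sum_{j=0}^{k-1}\Phi_{g_j(x)}\bigl(g_j(\zeta),g_j^*(\xi)\bigr)\biggr)
\]
is holomorphic on the bidisk with center $(x,\overline x)$ and radius $\eta\Delta_k(x)/16$. It equals $u_k(\zeta)$ when $\xi=\overline\zeta$. By the claim and \eqref{eq:weightbound}, its modulus is at most $2^{C(k+m+1)^2}$. The substitution $\zeta=x_1+\mathbf{i}x_2$, $\xi=x_1-\mathbf{i}x_2$ gives (ii).

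All constants can be chosen uniformly for $(\phi,t)$ in a bounded subset of a finite-dimensional space, which proves the last assertion.
\end{proof}

\section{Step II: Exponential convergence via renewal}\label{sec:convergence}

In this section we prove that $O(n)$ iterations of the Ruelle operator determine $n$ digits of the pressure (Theorem~\ref{thm:convergence}). Analyticity of the potential plays no role here.

\subsection{Base points}

We evaluate the iterates at points of an expanding set that are not too close to the critical orbits.

\begin{lemma}\label{lem:Lambda}
There are a compact set $\Lambda\subseteq J\smallsetminus\crit f$ with $f(\Lambda)\subseteq\Lambda$ and a number $r_1\in(0,r_0]$ with the following properties:
\begin{enumerate}
\item For all $x\in\Lambda$ and $k\geq1$ we have $R_k(x)\geq r_1$, and the corresponding branch maps $B(f^k(x),r_1)$ into $B(x,C\theta^k)$.
\item $\Lambda$ contains two cycles $O_1,O_2$ of coprime periods that are disjoint from $\bigcup_nV_n$.
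\item There is $z_*\in\Lambda$ with $\sigma(z_*,V_n)\geq n^{-C}/C$ for all $n\geq1$.
\item There are points $z_n\in\Lambda$ with $\sigma(z_n,\Sigma_n)\geq n^{-C}/C$ that can be computed, relative to $f$, to accuracy $2^{-p}$ in time polynomial in $n+p$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each large prime $l$, the fixed points of $f$ account for only $d+1$ of the $d^l+1$ fixed points of $f^l$, counted with multiplicity. So there is a cycle of period $l$. Only finitely many cycles are nonrepelling or meet $\bigcup_nV_n$. Hence there are repelling cycles $O_1,O_2$ as in (ii).

Let $y_0\in O_1$ have period $l$, and let $\gamma$ be the local inverse of $f^l$ fixing $y_0$. Let $U$ be a small closed ball about $y_0$ on which $\gamma$ is a contraction. Choose $y_1\neq y_0$ in the interior of $U$ with $f^{il}(y_1)=y_0$ for some $i$. Since $y_0\notin V_{il}$, there is a local inverse $\gamma'$ of $f^{il}$ with $\gamma'(y_0)=y_1$. For large $j$, the maps $g_0=\gamma^{i+j}$ and $g_1=\gamma'\circ\gamma^j$ are contracting branches of $f^{-(i+j)l}$ that send $U$ to disjoint subsets of its interior. Let $\Lambda'\subseteq J$ be their limit set, and let $\Lambda$ be the union of $O_2$ and the finitely many forward images of $\Lambda'$. Then $f$ is uniformly expanding on $\Lambda$, which gives (i).

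Two points of $\Lambda'$ whose codes differ in the first $k$ symbols are at distance at least $e^{-Ck}$. So the uniform Bernoulli measure on $\Lambda'$ gives mass at most $C\delta^{1/C}$ to each ball of radius $\delta$, and (iii) follows from the Borel--Cantelli lemma.

For (iv), take the least $k$ with $2^k>\card\Sigma_n$. The $2^k=O(n)$ points $g_{i_1}\circ\dots\circ g_{i_k}(y_0)$ are pairwise at distance at least $e^{-Ck}$. One of them is therefore at least half that far from $\Sigma_n$. We select $z_n$ by computing all the distances approximately and taking the largest. The point $y_0$ is a zero of a fixed form. For $y\in U$, the points $g_0(y)$ and $g_1(y)$ are solutions of $f^{(i+j)l}(x)=y$ that are uniformly separated from the other solutions. Hence a finite table of rough values picks out the right solutions, and all these points can be computed in polynomial time.
\end{proof}

\subsection{Weights and counting of backward orbits}

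Throughout this subsection $\Phi$ is a potential, $P=P(\Phi)$, and $Q=Q(\Phi)$.

\begin{lemma}\label{lem:closing}
Fix $\rho\in(0,r_0]$ and $\eps>0$. For $y\in J$ and $n\geq1$, let $G=\{x\in f^{-n}(y):R_n(x)\geq\rho\}$. Then
\[
\sum_{x\in G}w_n(x)\leq Ce^{n(P+\eps)},\qquad\text{and}\qquad w_n(x)\leq Ce^{n(Q+\eps)}\quad\text{for each }x\in G.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:crude} we may assume that $n$ is large and $G\neq\emptyset$. Suppose first that $t\geq0$, so that $\Phi$ is bounded below. Let $m$ be given by \ref{F:exact} for the radius $\rho/8$, and put $N=n+m$. Let $U$ be the closed ball with center $y$ and radius $\rho/4$, and let $g_x$ be the branch sending $y$ to $x\in G$.

For each $x\in G$, choose a component $U_x$ of $f^{-m}(g_x(U))$ that meets $B(y,\rho/8)$. By Lemma~\ref{lem:Koebe}~(ii), its diameter is less than $\rho/8$ when $n$ is large. So the $U_x$ are disjoint compact subsets of $U$, and $f^N(U_x\cap J)=U\cap J$. By Lemma~\ref{lem:Koebe}~(iii),
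\[
S_N\Phi\geq S_n\Phi(x)-o(n)\qquad\text{on }U_x.
\]
The points of $J$ whose $f^N$-orbits stay in $\bigcup_xU_x$ form a compact set that factors onto the full shift on $G$. Given a probability vector $(\alpha_x)_{x\in G}$, lift the corresponding Bernoulli measure to an $f^N$-invariant measure on this set, and average its first $N$ images under $f$. We obtain $\mu\in\cM(J,f)$ with
\[
Nh_\mu\geq-\sum_x\alpha_x\log\alpha_x,\qquad N\int\Phi\dd\mu\geq\sum_x\alpha_xS_n\Phi(x)-o(n).
\]
Taking $\alpha_x$ proportional to $w_n(x)$ gives the first inequality. Taking a point mass gives the second.

If $t<0$, apply the case $t=0$ to the Lipschitz functions $\Phi_j=\max\{\Phi,-j\}\geq\Phi$. The functions $\mu\mapsto\int\Phi_j\dd\mu$ and $\mu\mapsto h_\mu+\int\Phi_j\dd\mu$ are upper semicontinuous on a compact space, by \ref{F:usc}, and they decrease with $j$. Hence $Q(\Phi_j)\to Q$ and $P(\Phi_j)\to P$, and the lemma follows.
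\end{proof}

\begin{lemma}\label{lem:tree}
The following statements are true:
\begin{enumerate}
\item Fix $\eps>0$. If $\delta\in(0,1]$, $z\in\Lambda$, and $\sigma(z,V_n)\geq\delta$, then $\cL^n\one(z)\leq C\delta^{-C}e^{n(P+\eps)}$, and $w_n(x)\leq C\delta^{-C}e^{n(Q+\eps)}$ for each $x\in f^{-n}(z)$.
\item If $\Phi$ is hyperbolic, then $\frac1n\log\cL^n\one(z_*)\to P$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Lemma~\ref{lem:Lambda}~(i), there is $m\leq C(1+\log(1/\delta))$ such that the branch sending $f^m(z)$ to $z$ maps $B(f^m(z),r_1)$ into $B(z,\delta)$. Then $R_{n+m}(x)\geq r_1$ for each $x\in f^{-n}(z)$. Moreover, $w_n(x)=w_{n+m}(x)/w_m(z)\leq e^{Cm}w_{n+m}(x)$. Now apply Lemma~\ref{lem:closing}.

(ii) The upper bound follows from (i) and Lemma~\ref{lem:Lambda}~(iii). For the lower bound, let $0<\eps<P-Q$ and take an ergodic $\mu$ with $h_\mu+\int\Phi\dd\mu>P-\eps$. Then $h_\mu>0$, so $\chi_\mu>0$. By \ref{F:Katok} and the variational principle, there is a compact forward invariant expanding set $X\subseteq J$ on which $\Phi$ has topological pressure greater than $P-\eps$. So for some $\eta>0$ and all large $n$, there is an $(n,\eta)$-separated set $X_n\subseteq X$ with $\sum_{x\in X_n}w_n(x)\geq e^{n(P-\eps)}$.

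Choose $\rho>0$ so small that, for all $x\in X$ and $n$, the successive pullbacks of $B(f^n(x),\rho)$ along the orbit of $x$ are univalent and have diameter less than $\eta/2$. By \ref{F:exact}, there is $m$ such that $f^{-m}(z_*)$ meets each ball of radius $\rho/2$ centered in $J$. For each $x\in X_n$, pull back a point of $f^{-m}(z_*)\cap B(f^n(x),\rho/2)$ along the orbit of $x$. We obtain distinct points $x'\in f^{-n-m}(z_*)$. Since $w_m$ has a positive minimum on $f^{-m}(z_*)$, Lemma~\ref{lem:Koebe}~(iii) gives $w_{n+m}(x')\geq e^{-o(n)}w_n(x)$. Summing over $x$ completes the proof.
\end{proof}

The next lemma says that few orbits fail to reach a fixed scale univalently.

\begin{lemma}\label{lem:count}
Fix $\eps>0$. For each sufficiently small $r>0$ and each $M\geq1$ there is $C$ such that
\[
\card\{x\in f^{-n}(y):R_j(x)<5r\text{ whenever }M<j<n\}\leq Ce^{\eps n}
\]
for all $y\in J$ and $n\geq1$.
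\end{lemma}

\begin{proof}
Let $x$ belong to this set, and write $x_j=f^j(x)$. We define times $n-1=j_0>j_1>\dots>j_l$ and critical points $c_1,\dots,c_l$, stopping as soon as $j_l\leq M$. Suppose $j_{i-1}>M$. Since $R_{j_{i-1}}(x)<5r$, one of the pullbacks of $B(x_{j_{i-1}},5r)$ along the orbit of $x$ contains a critical point of $f$. Let $j_i<j_{i-1}$ be the latest time at which this happens, let $W_i\ni x_{j_i}$ be the pullback at that time, and let $c_i\in W_i$ be a critical point.

The set $f(W_i)$ is mapped univalently onto the ball and contains $f(c_i)$. So $x_{j_i+1}$ is determined by $x_{j_{i-1}}$, $c_i$, and the gap $j_{i-1}-j_i$. Consequently, at most $d^{\,l+M+1}$ points $x$ produce the same times and critical points.

Fix $L\geq1$, and call a gap \emph{short} if it is at most $L$. If the $i$-th gap is short, then the diameter of $W_i$ tends to $0$ with $r$, uniformly. For small $r$ this forces $c_i\in J$. If the next gap is also short, then $f^{j_i-j_{i+1}}(c_{i+1})$ lies within $5r+\operatorname{diam}W_i$ of $c_i$. For small $r$ these two points must coincide, as both belong to the finite set $V_L\cup\crit f$. There are at most $2d-2$ critical points, and those in $J$ are not periodic. Hence there cannot be $2d-1$ consecutive short gaps, and $l\leq2d(n/L+1)$.

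The cardinality in question is thus at most
\[
d^{M+1}\sum_{l\leq2d(n/L+1)}\binom nl(2d^2)^l.
\]
This is at most $Ce^{\eps n}$ if $L$ is large in terms of $d$ and $\eps$.
\end{proof}

\subsection{The renewal argument}

\begin{theorem}\label{thm:convergence}
Let $\Phi$ and $\Psi$ be potentials, with $\Phi$ hyperbolic. Put $\Phi_\tau=\Phi+\tau\Psi$ and $\cL_\tau=\cL_{\Phi_\tau}$. There are $\tau_0>0$, $C\geq1$, and $\theta\in(0,1)$ such that $\tau\mapsto P(\Phi_\tau)$ is real-analytic on $[-\tau_0,\tau_0]$, and
\[
\biggl|\frac{\cL_\tau^{n+1}\one(z)}{\cL_\tau^n\one(z)}-e^{P(\Phi_\tau)}\biggr|\leq C\delta^{-C}\theta^n
\]
whenever $|\tau|\leq\tau_0$, $n\geq C$, $\delta\in(0,1]$, $z\in\Lambda$, and $\sigma(z,V_{n+1})\geq\delta$.
\end{theorem}

\begin{proof}
After subtracting a constant, we may assume that $P(\Phi)=0$. Write $Q(\Phi)=-4\eps<0$. Fix $r$ as in Lemma~\ref{lem:count}, with $5r\leq r_1$. By Lemmas~\ref{lem:Koebe} and~\ref{lem:closing}, we can then fix $M$ such that for each $k\geq M$, each $y\in J$, and each branch $g$ of $f^{-k}$ on $B(y,3r)$,
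\begin{equation}\label{eq:M}
w_k(g(y))\leq\tfrac12,\qquad\text{and}\qquad\sigma(g(y),g(y'))\leq\tfrac12\sigma(y,y')\quad\text{if }\sigma(y,y')\leq r.
\end{equation}

Let $\beta\colon[0,\infty)\to[0,1]$ be the continuous function that equals $0$ on $[0,4r]$, equals $1$ on $[5r,\infty)$, and is affine in between. Define functions on $J$ by
\[
\beta_k=\begin{cases}0&\text{if }k<M,\\ \frac12\,\beta\circ R_M&\text{if }k=M,\\ \beta\circ R_k&\text{if }k>M,\end{cases}
\qquad q_n=\prod_{k=1}^n(1-\beta_k),\qquad p_k=\beta_kq_{k-1}.
\]
Then $q_0=1$ and $p_1+\dots+p_n+q_n=1$. One may think of $p_k(x)$ as the probability that the orbit of $x$ first renews at time $k$. Put
\[
A_ku(y)=\sum_{x\in f^{-k}(y),\ p_k(x)>0}p_k(x)w_k(x)u(x)\quad(y\in J),\qquad E_nu=\cL^n(q_nu).
\]
On $J\smallsetminus V_n$ we have $\cL^n=E_n+\sum_{k=1}^n\cL^{n-k}A_k$. Define $A(s)=\sum_{k\geq1}s^kA_k$, and define operators $T_n$ by the identity of formal power series $\sum_{n\geq0}s^nT_n=\sum_{j\geq0}A(s)^j$. By induction,
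\begin{equation}\label{eq:renewal}
\cL^n=\sum_{k=0}^nE_kT_{n-k}\qquad\text{on }J\smallsetminus V_n.
\end{equation}
Since $E_0$ is the identity, $\cL^n\one\geq T_n\one$ there. We add a subscript $\tau$ when $\Phi$ is replaced by $\Phi_\tau$, keeping $r$ and $M$ fixed, and we allow $\tau$ to be complex.

If $q_n(x)>0$, then $x$ is counted in Lemma~\ref{lem:count}. So Lemma~\ref{lem:tree}~(i), together with \eqref{eq:crude} for $\Psi$, gives for all small $\tau$
\begin{equation}\label{eq:E}
|E_{n,\tau}u(z)|\leq C\delta^{-C}e^{-\eps n}\|u\|_\infty\qquad\text{if }z\in\Lambda\text{ and }\sigma(z,V_n)\geq\delta.
\end{equation}

Let $\Lip(J)$ be the space of complex Lipschitz functions on $J$, with the norm $\|u\|_\infty+\|u^\sharp\|_\infty$, where
\[
u^\sharp(y)=\sup\bigl\{|u(y)-u(y')|/\sigma(y,y'):y'\in J,\ 0<\sigma(y,y')\leq r\bigr\}.
\]

\emph{Claim 1.} We have $\|A_k\one\|_\infty\leq Ce^{-2\eps k}$, and
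\begin{equation}\label{eq:LY}
(A_ku)^\sharp\leq\tfrac12A_k(u^\sharp)+Cke^{-2\eps k}\|u\|_\infty.
\end{equation}
Moreover, $A_\tau(s)$ is a holomorphic family of bounded operators on $\Lip(J)$ for $|s|<e^\eps$ and small $\tau$.

\smallskip
\emph{Proof of Claim 1.} If $p_k(x)>0$, then $k\geq M$, $R_k(x)>4r$, and $x$ is counted in Lemma~\ref{lem:count}. The first bound therefore follows from Lemma~\ref{lem:closing}.

Let $y,y'\in J$ with $\sigma(y,y')\leq r$. Both $A_ku(y)$ and $A_ku(y')$ are sums over the branches $g$ of $f^{-k}$ on $B(y,3r)$ for which $p_k(g(y))>0$ or $p_k(g(y'))>0$. There are at most $Ce^{\eps k}$ of these. For each of them, $w_k\circ g\leq Ce^{-3\eps k}$ at $y$ and at $y'$.

For $j\leq k$, the image under $f^j\circ g$ of the geodesic from $y$ to $y'$ has length at most $C\sigma(y,y')$, by Lemma~\ref{lem:Koebe}~(i). Continuing a branch of $f^{-j}$ along this curve changes the radius of the largest ball on which it is defined by at most this length. Hence $|R_j(g(y))-R_j(g(y'))|\leq C\sigma(y,y')$. Together with Lemma~\ref{lem:Koebe}~(iii), this gives
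\[
|(p_kw_k)(g(y))-(p_kw_k)(g(y'))|\leq Cke^{-3\eps k}\sigma(y,y').
\]
Summing over $g$ and using \eqref{eq:M}, we obtain \eqref{eq:LY}.

On the same branches, $S_k\Psi\circ g$ is bounded by $Ck$ and is $Ck$-Lipschitz. So $A_{k,\tau}$ is holomorphic in $\tau$ and has norm at most $Ce^{-\eps k}$ for small $\tau$. This proves Claim~1.

\smallskip
For $0\leq s<e^\eps$, let $\lambda(s)=\lim_j\|A(s)^j\one\|_\infty^{1/j}$. This is the spectral radius of the positive operator $A(s)$ on $C(J)$. Note that $\lambda(s)<1$ if and only if $v=\sum_jA(s)^j\one$ is bounded, since in that case $A(s)v=v-\one\leq(1-1/\|v\|_\infty)v$.

\smallskip
\emph{Claim 2.} We have $\lambda(s)<1$ for $s<1$, and $\lambda(1)=1$.

\smallskip
\emph{Proof of Claim 2.} We can write $T_n\one(y)=\sum_{x\in f^{-n}(y)}\pi_n(x)w_n(x)$, omitting terms with $\pi_n(x)=0$. Here $\pi_0=1$ and $\pi_n=\sum_{k=1}^np_k\cdot(\pi_{n-k}\circ f^k)$, so $0\leq\pi_n\leq1$. By \eqref{eq:M}, the branches that occur can be composed on balls of radius $r$. Thus $\pi_n(x)>0$ implies $R_n(x)\geq r$. By Lemma~\ref{lem:closing}, $\|T_n\one\|_\infty\leq e^{o(n)}$, and so $\lambda(s)<1$ for $s<1$.

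Suppose $\lambda(s)<1$ for some $s\in(1,e^\eps)$. Then $T_n\one\leq Cs^{-n}$. By \eqref{eq:renewal} and \eqref{eq:E}, $\cL^n\one(z_*)$ decays exponentially, contrary to Lemma~\ref{lem:tree}~(ii). So $\lambda(s)\geq1$ for $s>1$. Finally, $A(s)^j\one(y)$ is a power series in $s$ with nonnegative coefficients. Hence $\log\lambda(s)$ is a convex function of $\log s$, and is therefore continuous at $s=1$. This proves Claim~2.

\smallskip
Iterating \eqref{eq:LY} gives
\[
\|(A(s)^ju)^\sharp\|_\infty\leq2^{-j}\|A(|s|)^j\one\|_\infty\|u^\sharp\|_\infty+C_{j,s}\|u\|_\infty.
\]
The inclusion $\Lip(J)\subseteq C(J)$ is compact. So by Hennion's theorem \cite{He93}, the essential spectral radius of $A(s)$ on $\Lip(J)$ is at most $\lambda(|s|)/2$. Every eigenvalue has modulus at most $\lambda(|s|)$, so the spectral radius is at most $\lambda(|s|)$.

Put $A=A(1)$. By Claim~2, the nonnegative functions $(\zeta-A)^{-1}\one=\sum_j\zeta^{-j-1}A^j\one$ are unbounded as $\zeta\downarrow1$. So this meromorphic function of $\zeta$ has a pole at $1$. Its leading Laurent coefficient is a nonzero function $h\in\Lip(J)$ with $h\geq0$ and $Ah=h$.

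\smallskip
\emph{Claim 3.} There is a probability measure $\nu$ with support $J$ such that $\int Au\dd\nu=\int u\dd\nu$ for all $u\in C(J)$.

\smallskip
\emph{Proof of Claim 3.} We use the Patterson--Sullivan construction. For $0<s<1$ put $Z_s(u)=\sum_ns^n\cL^nu(z_*)$, which converges by Lemma~\ref{lem:tree}. By \ref{F:exact}, there are $m$ and $z'\in f^{-m}(z_*)$ with $h(z')>0$. Then
\[
Z_s(\one)\geq s^mw_m(z')\sum_ns^nT_n\one(z')\geq\frac{s^mw_m(z')}{\|h\|_\infty}\sum_jA(s)^jh(z').
\]
By monotone convergence, the right-hand side tends to infinity as $s\uparrow1$. Let $\nu$ be a weak$^*$ limit point of $Z_s/Z_s(\one)$ as $s\uparrow1$. We have
\[
Z_s(u)=\sum_ns^nE_nu(z_*)+Z_s(A(s)u),
\]
and the first term is bounded, by \eqref{eq:E} and Lemma~\ref{lem:Lambda}~(iii). Hence $\int Au\dd\nu=\int u\dd\nu$ for continuous $u$, and so for bounded Borel $u$.

In particular, $\nu(\{x\})=\sum_kp_k(x)w_k(x)\nu(\{f^k(x)\})$. By \eqref{eq:M}, this is at most half the mass of the largest atom. So $\nu$ has no atoms.

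If $u\in C(J)$ vanishes near $\crit f$, then $\cL u$ is continuous and $Z_s(u)=u(z_*)+sZ_s(\cL u)$. So $\int\cL u\dd\nu=\int u\dd\nu$. It follows that if a relatively open set $U\subseteq J$ is $\nu$-null, then so is the relatively open set $f(U\smallsetminus\crit f)$. If $U$ were nonempty, \ref{F:exact} would then show that $\nu$ is carried by a finite set $V_m$. This is impossible, and Claim~3 follows.

\smallskip
\emph{Claim 4.} The operator $I-A(s)$ is invertible on $\Lip(J)$ if $|s|\leq1$ and $s\neq1$. The number $1$ is an isolated, algebraically simple eigenvalue of $A$.

\smallskip
\emph{Proof of Claim 4.} By the spectral bounds above, it suffices to study the equation $A(s)v=v$ with $|s|=1$ and $v\neq0$. We have $|v|\leq A|v|$, and equality holds everywhere by Claim~3. The case of equality in the triangle inequality yields the following rule: if $v(x)\neq0$ and $p_k(x)>0$, then $v(f^k(x))$ is a positive multiple of $s^kv(x)$.

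Let $O$ be one of the cycles in Lemma~\ref{lem:Lambda}~(ii), and let $l$ be its period. Some iterated preimage $x$ of $O$ satisfies $v(x)\neq0$. The orbit of $x$ contains no critical point, so by Lemma~\ref{lem:Lambda}~(i) we have $R_k(x)\geq5r$ for all large $k$. Hence $p_k(x)>0$ for some $k$. Applying the rule repeatedly, we reach a point of $O$ at which $v\neq0$.

On $O$ we have $p_M=p_{M+1}=\frac12$. So $v$ has no zero on $O$, and $s^{lM}=s^{l(M+1)}=1$. Thus $s^l=1$. The two periods are coprime, so $s=1$. We have also shown that evaluation at a point of $O$ is injective on $\ker(I-A)$, so this kernel is spanned by $h$. Since $\int h\dd\nu>0$, the function $h$ is not in the range of $I-A$. This proves Claim~4.

\smallskip
We now complete the proof. By analytic perturbation theory, for $(s,\tau)$ near $(1,0)$ the operator $A_\tau(s)$ has a unique eigenvalue $\kappa(s,\tau)$ near $1$. It is simple and holomorphic in $(s,\tau)$, and
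\[
\partial_s\kappa(1,0)=\frac{\sum_kk\int A_kh\dd\nu}{\int h\dd\nu}\geq1.
\]
So the equation $\kappa(s,\tau)=1$ has a unique solution $s=s_\tau$ near $1$. It is holomorphic in $\tau$ and real for real $\tau$. By Claim~4 and compactness, there is $s_*\in(1,e^\eps)$ such that, for small $\tau$, the only singularity of $(I-A_\tau(s))^{-1}$ in $|s|\leq s_*$ is a simple pole at $s_\tau$. The residue theorem gives
\begin{equation}\label{eq:T}
T_{n,\tau}\one=s_\tau^{-n}H_\tau+O(s_*^{-n})
\end{equation}
in $\Lip(J)$, uniformly in $\tau$. Here $H_\tau$ depends continuously on $\tau$. The spectral projection of $A$ at $1$ is $u\mapsto h\int u\dd\nu\big/\int h\dd\nu$, so $H_0$ is a positive multiple of $h$.

Let $\tau$ be real and so small that $s_\tau\leq s_*^{1/2}$. Let $z$ be as in the theorem, and put $Y_n=s_\tau^n\cL_\tau^n\one(z)$. By \eqref{eq:renewal}, \eqref{eq:E}, and \eqref{eq:T},
\[
Y_n=\sum_{k=0}^ns_\tau^kE_{k,\tau}H_\tau(z)+O(\delta^{-C}\theta^n),
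\]
and likewise for $n+1$. Therefore
\begin{equation}\label{eq:Y}
Y_n\leq C\delta^{-C}\qquad\text{and}\qquad|Y_{n+1}-Y_n|\leq C\delta^{-C}\theta^n.
\end{equation}

There is a nonempty relatively open set $U\subseteq J$ on which $H_\tau\geq1/C$ for all small real $\tau$. Fix $m$ with $f^m(U)=J$, and take $z'\in U\cap f^{-m}(z)$. Then $R_m(z')\geq r_0\delta$. By \eqref{eq:crude} and \eqref{eq:T}, for $n\geq C$ we have
\begin{equation}\label{eq:Ylower}
Y_n\geq s_\tau^n\,e^{S_m\Phi_\tau(z')}\,T_{n-m,\tau}\one(z')\geq\delta^C/C.
\end{equation}
Now \eqref{eq:Y} and \eqref{eq:Ylower} give the required estimate with $1/s_\tau$ in place of $e^{P(\Phi_\tau)}$.

For $z=z_*$, they also show that $\frac1n\log\cL_\tau^n\one(z_*)\to-\log s_\tau$. By \ref{F:exponent}, $P(\Phi_\tau)$ and $Q(\Phi_\tau)$ are continuous in $\tau$, so $\Phi_\tau$ is hyperbolic for small $\tau$. By Lemma~\ref{lem:tree}~(ii), $P(\Phi_\tau)=-\log s_\tau$. This is real-analytic in $\tau$.
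\end{proof}

\section{Complexity of equilibrium states for rational and logistic maps}\label{sec:applications}

\subsection{Rational maps}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
Let $\Psi$ be a real-analytic function or the function $-\log|Df|$, and let $\tau_0$ be given by Theorem~\ref{thm:convergence}.

\smallskip
\emph{Claim.} One algorithm computes $P(\Phi_\tau)$ in polynomial time for all $|\tau|\leq\tau_0$, given oracles for $f$ and for the function and the number that define $\Phi_\tau$ in \eqref{eq:potential}.

\smallskip
\emph{Proof of the claim.} Given $n$, take $N=Cn$ and the point $z=z_{N+1}$ of Lemma~\ref{lem:Lambda}~(iv). Theorem~\ref{thm:convergence} applies with $\log(1/\delta)=O(\log N)$. So if the constant in $N=Cn$ is large enough, then
\[
\log\cL_\tau^{N+1}\one(z)-\log\cL_\tau^N\one(z)
\]
is within $2^{-n-1}$ of $P(\Phi_\tau)$. By \eqref{eq:crude}, both values of the Ruelle operator lie between $2^{-O(n)}$ and $2^{O(n)}$. It therefore suffices to compute them to $O(n)$ digits, which Theorem~\ref{thm:fast} does in polynomial time. This proves the claim.

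\smallskip
The case $\tau=0$ is statement (i). Let $\mu$ be an equilibrium state. Then $P(\Phi_\tau)\geq P(\Phi)+\tau\int\Psi\dd\mu$ for $\tau$ of either sign. Since $P(\Phi_\tau)$ is real-analytic in $\tau$, its derivative at $0$ equals $\int\Psi\dd\mu$, and
\[
\biggl|\frac{P(\Phi_\tau)-P(\Phi)}{\tau}-\int\Psi\dd\mu\biggr|\leq C\tau\qquad(0<\tau\leq\tau_0).
\]
Take $\tau=2^{-n-C}$ and compute both pressures to $2n+O(1)$ digits. This gives $\int\Psi\dd\mu$ to accuracy $2^{-n}$ in polynomial time. We obtain $\int\psi\dd\mu$ and $\chi_\mu$, and then $h_\mu=P(\Phi)-\int\phi\dd\mu+t\chi_\mu$. Real-analytic functions are dense in $C(J)$, so the formula for the derivative also shows that $\mu$ is unique.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:dimension}]
Put $\mathcal{P}(t)=P(-t\log|Df|)$, and fix a rational number $\chi$ with $0<\chi\leq\inf_\mu\chi_\mu$. For $t<t'$ we have $\mathcal{P}(t)-\mathcal{P}(t')\geq\chi(t'-t)$. So $\mathcal{P}$ has a unique zero $t_0>0$. This zero is the hyperbolic dimension of $J$ \cite{PRS04}, which for a topological Collet--Eckmann map equals the Hausdorff dimension of $J$; see \cite{PR07}.

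The potential $\Phi=-t_0\log|Df|$ is hyperbolic, since $Q(\Phi)\leq-t_0\chi<0=P(\Phi)$. Apply the claim in the preceding proof with $\Psi=-\log|Df|$. It gives a dyadic interval containing $t_0$ on which $\mathcal{P}(t)$ is computable in polynomial time from $f$ and $t$.

Bisect this interval repeatedly. At each midpoint $t$, compute $\mathcal{P}(t)$ to accuracy $\chi2^{-n-2}$. If the result has modulus at most $\chi2^{-n-1}$, then $|t-t_0|\leq2^{-n}$ and we stop. Otherwise its sign is correct, and we keep the half that contains $t_0$. The process stops after $O(n)$ steps.
\end{proof}

\subsection{The logistic family}

In this subsection $f=f_a$, $\Leb$ is Lebesgue measure on $[0,1]$, and $W$ is the Wasserstein distance. The measures $f^k_*\Leb$ may oscillate with a period that the algorithm does not know. Binomial weights remove this oscillation at an exponential rate.

\begin{lemma}\label{lem:binomial}
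Assume that $f$ is regular or Collet--Eckmann, and put $\nu_N=2^{-N}\sum_{k=0}^N\binom Nkf^k_*\Leb$. Then $W(\nu_N,\mu_a)\leq C\theta^N$.
\end{lemma}

\begin{proof}
The binomial weight of each residue class modulo $l$ converges to $1/l$ exponentially fast. So it suffices to find a periodic sequence of probability measures $\omega_k$, with average $\mu_a$, such that $W(f^k_*\Leb,\omega_k)\leq C\theta^k$.

Let $U$ be an open set containing $1/2$ and the attracting cycle, if there is one. Let $\ell(x)\geq0$ be the first entry time of $x$ into $U$. All other cycles are repelling, so Ma\~n\'e's theorem and bounded distortion \cite[Chapter~III]{MvS93} give
\begin{equation}\label{eq:entry}
\Leb\{\ell>j\}\leq C\theta^j.
\end{equation}

If $f$ is regular, then $1/2$ is attracted to the cycle, and we take $U$ with closure in the basin. Let $\pi(x)$ be the point of the cycle whose orbit is asymptotic to that of $x$. If $\ell(x)\leq k/2$, then $|f^k(x)-f^k(\pi(x))|\leq C\theta^k$. So we can take $\omega_k=f^k_*\pi_*\Leb$.

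If $f$ is Collet--Eckmann, then some interval $U$ about $1/2$ carries an expanding induced Markov map with full branches, bounded distortion, and exponential tails for the return time \cite{BLS03}. (If necessary, apply this result to the last renormalization of $f$.) Let $l$ be the greatest common divisor of the return times. Young's theorem \cite[Theorem~2]{Yo99}, applied to $f^l$, and the uniform boundedness principle give an $l$-periodic sequence $\omega'_k$ with average $\mu_a$ such that, in total variation,
\[
\Bigl\|f^k_*(v\Leb)-\omega'_k\int v\dd x\Bigr\|\leq C\theta^k\|v\|_{\Lip}
\]
for Lipschitz functions $v$ on $U$. A function of bounded variation is within $\eta\|v\|_{BV}$ in $L^1$ of a function with Lipschitz norm at most $C\|v\|_{BV}/\eta$. So the same estimate holds with $\|v\|_{BV}$ and a larger $\theta<1$.

Let $v_j$ be the density of $f^j_*(\Leb|_{\{\ell=j\}})$. Since $f'$ does not vanish outside $U$, the transfer operator of $f|_{[0,1]\smallsetminus U}$ is bounded on $BV$. Hence $\|v_j\|_{BV}\leq C^{j+1}$. Apply the last estimate to $f^{k-j}_*(v_j\Leb)$ for $j\leq\eta k$, with $\eta$ small, and use \eqref{eq:entry} for the remaining $j$. This gives the required bound with $\omega_k=\sum_j\Leb\{\ell=j\}\,\omega'_{k-j}$.
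\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:logistic}]
For $x\in\R$ and $k\geq0$, put
\[
F_k(x)=\Leb\{y:f^k(y)\leq x\},\qquad\Sigma_k=\{0,1,\infty\}\cup\{f^j(1/2):1\leq j\leq k\}.
\]

\emph{Claim 1.} Proposition~\ref{prop:engine} applies with $\K=\R$ and $u_k=F_k$, uniformly in $a\in(1,4]$.

\smallskip
\emph{Proof of Claim 1.} Let $k\geq1$. Then $F_k(x)=0$ for $x<0$, and $F_k(x)=1$ for $x>a/4$. For $0<x<a/4$,
\[
F_k(x)=1+F_{k-1}(y_-)-F_{k-1}(y_+),\qquad\text{where }y_\pm=\tfrac12\pm\sqrt{\tfrac14-\tfrac xa}.
\]
The three cases can be told apart because $0,a/4\in\Sigma_k$. Since $f(\Sigma_{k-1})\subseteq\Sigma_k$, conditions (i), (iii), and (iv) follow as before.

On each component of $(0,1)\smallsetminus\Sigma_k$, the function $F_k-1$ is a signed sum of at most $2^k$ real branches of $f^{-k}$. For $x$ in this component, these branches extend to $\mathbb{D}(x,\Delta_k(x))$, which contains no critical value of $f^k$. They are bounded by $3$ there, because $|f(w)|\geq2|w|$ for $|w|\geq3$. Outside $[0,1]$, and for $k=0$, condition (ii) is obvious. This proves Claim~1.

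\smallskip
Given $n$, put $N=n^3$ and $\delta=2^{-n^2}$. Let $G$ be either $\psi$ or the function $G(x)=\log(a\max\{|1-2x|,\delta\})$. In both cases $G$ is $(C/\delta)$-Lipschitz.

\smallskip
\emph{Claim 2.} The integral $\int G\dd\nu_N$ can be computed to accuracy $2^{-n-1}$ in time polynomial in $n$, uniformly in $a$.

\smallskip
\emph{Proof of Claim 2.} For $k\leq N$ we have $\int G\dd(f^k_*\Leb)=G(1)-\int_0^1G'F_k\dd x$. Let $\Sigma'$ consist of the finite points of $\Sigma_k$ and the points $1/2$ and $(1\pm\delta)/2$. Put $p=Cn^2$, and fix a large constant $L$, depending only on $\psi$. Bisect $[0,1]$ repeatedly. Stop at an interval $I$ when its length $|I|$ is less than $2^{-p}$, or when its distance from $\Sigma'$, computed to accuracy $|I|$, exceeds $L|I|$.

At each scale $O(N)$ intervals are subdivided, so there are $O(Np)$ intervals in all. Those of length less than $2^{-p}$ contribute $O(N2^{-p}/\delta)$ to the integral, which is negligible. On each of the others, $G'F_k$ satisfies the hypothesis of Lemma~\ref{lem:interpolation}~(ii) with $B=C2^N/\delta$. Its values at the nodes are computable in polynomial time, by Claim~1 and by using difference quotients for $\psi'$. Integrating the interpolants of degree $O(N)$ proves Claim~2.

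\smallskip
By Lemma~\ref{lem:binomial},
\[
\Bigl|\int G\dd\nu_N-\int G\dd\mu_a\Bigr|\leq C2^{n^2}\theta^{n^3},
\]
which is less than $2^{-n-2}$ for $n\geq n_0(a)$. This proves (i).

If $f$ is Collet--Eckmann, then $\mu_a(I)\leq C|I|^{1/2}$ for each interval $I$ \cite{NvS91}. So replacing $\log|f'|$ by its truncation $G$ changes the integral against $\mu_a$ by $O(\delta^{1/2})$. If $f$ is regular with finite Lyapunov exponent, then $1/2$ is not in the attracting cycle, and there is no change for large $n$. This proves (ii).

For (iii), given $x$, choose a dyadic point $x'$ within $\delta$ of $x$ and at distance at least $\delta/(CN)$ from $\Sigma_N$. By Claim~1, $\nu_N((-\infty,x'])=2^{-N}\sum_k\binom NkF_k(x')$ is computable in polynomial time. It differs from $\mu_a([0,x])$ by at most $W(\nu_N,\mu_a)/\delta+C\delta^{1/2}$, which is less than $2^{-n-1}$ for $n\geq n_0(a)$.

None of these algorithms depends on $a$, except through the oracle. Running them with $\max\{n,n_0(a)\}$ in place of $n$ gives algorithms that are correct for every $n$.
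\end{proof}

\end{document}
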